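\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\bx}{box}
\newcommand{\II}{\mathbf{I}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\RR}{\mathscr{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\title{A short proof of the Oppermann--Thomas correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

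\begin{document}

\begin{abstract}
Oppermann and Thomas found a bijection between the triangulations of an even-dimensional cyclic polytope and those tilting modules for a higher Auslander algebra of type $A$ which are summands of its cluster tilting module. It turns bistellar flips into mutations.

We give a short proof of their theorem. To see that a triangulation gives a tilting module, we coresolve the projective modules directly. The converse comes from comparing two injective maps which are defined on any non-intertwining collection of tuples. We use neither the structure theory of triangulations of cyclic polytopes nor the theory of tilting mutation. Connectivity of the flip graph in even dimensions, which the original proof takes as an input, becomes a corollary.

Finally we deduce the analogous bijection for cluster tilting objects.
\end{abstract}

\maketitle

\section{Introduction}

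The diagonals of a convex $(n+2)$-gon can be matched with indecomposable representations of the linearly oriented quiver $A_n$ so that triangulations become tilting modules (see \cite{BK}). This is one of the basic examples behind the categorification of cluster algebras. Oppermann and Thomas \cite{OT} discovered that it has an analogue in every even dimension. The polygon is replaced by the cyclic polytope $C(n+2d,2d)$, and the path algebra by Iyama's higher Auslander algebra $A_n^d$ \cite{Iy}.

Their proof draws on substantial results from both subjects. They first characterize the sets of $d$-faces of triangulations, by a deletion and contraction argument which uses work of Dey \cite{Dey} and a gluing result of Rambau and Santos \cite{RSa}. Next they develop mutation of tilting modules inside the cluster tilting module, using \cite{RSc}. Finally they carry the tilting property from one triangulation to all the others, by Rambau's theorem \cite{Ra} that the flip graph is connected. The later treatments known to us, such as \cite{Wi,GW}, take the correspondence from \cite{OT}.

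In this paper we give a proof which needs none of these results.

\subsection{Tilting modules}
Let $M$ be the basic $d$-cluster tilting module of $A_n^d$. Call a simplex spanned by vertices of a polytope \emph{internal} if it is not contained in the boundary. The main theorem of \cite{OT} (Theorems~1.1 and~4.4 there) is the following.

\begin{theorem}[see Theorem~\ref{thm.main}]\label{thm.intro}
The internal $d$-simplices of $C(n+2d,2d)$ are in bijection with the indecomposable summands of $M$ which are not projective-injective. This induces a bijection
\[
\left\{\begin{matrix}\text{triangulations of}\\ C(n+2d,2d)\end{matrix}\right\}
\longleftrightarrow
\left\{\begin{matrix}\text{basic tilting $A_n^d$-modules}\\ \text{in }\add M\end{matrix}\right\},
\]
under which bistellar flips correspond to mutations.
\end{theorem}

We prove it by a cycle of three implications about a set of $d$-simplices:
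\[
\text{triangulation}\ \Longrightarrow\ \text{tilting}\ \Longrightarrow\
\begin{matrix}\text{non-intertwining}\\ \text{of size }\binom{n+d-1}{d}\end{matrix}
\ \Longrightarrow\ \text{triangulation}.
\]
The first rests on a geometric observation (Proposition~\ref{prop.missing}): a $d$-simplex which is missing from a triangulation forces the presence of $2d$-simplices of a particular shape. Such a $2d$-simplex provides an exact sequence from which a projective module can be coresolved. The second implication is the usual count of the summands of a tilting module. For the third we define two injections $\lambda\le\rho$ from any non-intertwining set to the set of simple modules. When the two sets have the same size, $\lambda$ and $\rho$ must coincide, and this allows us to write down a flip.

Three results are quoted without proof: Iyama's theorem defining $A_n^d$ and $M$, the count of summands just mentioned, and the description of the two triangulations of $2d+2$ points which underlies the definition of a flip.

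\subsection{Cluster tilting objects}
Oppermann and Thomas also introduce a $(d+2)$-angulated cluster category $\OO_{A_n^d}$, and prove a second version of their theorem by means of a mutation theory for that category \cite[Theorems~1.2 and~6.4]{OT}. We deduce this version from the first.

\begin{theorem}[see Theorem~\ref{thm.cluster}]\label{thm.intro2}
The internal $d$-simplices of $C(n+2d+1,2d)$ are in bijection with the indecomposable objects of $\OO_{A_n^d}$. This induces a bijection
\[
\left\{\begin{matrix}\text{triangulations of}\\ C(n+2d+1,2d)\end{matrix}\right\}
\longleftrightarrow
\left\{\begin{matrix}\text{basic cluster tilting}\\ \text{objects of }\OO_{A_n^d}\end{matrix}\right\},
\]
under which bistellar flips correspond to mutations.
\end{theorem}

\subsection{Earlier work}
The intertwining relation, the labelling of the summands of $M$, and the exchange sequences with their Koszul form are all due to \cite{OT}. We reprove what we need of them, working with interval modules as Jasso and K\"ulshammer do \cite{JK}. Proposition~\ref{prop.missing} extends the use of neighbourliness in the proof of \cite[Theorem~4.1]{OT}.

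The upper bound on the size of a non-intertwining set is \cite[Lemma~2.20]{OT}; an equivalent statement about ordered hypergraphs is proved in \cite{FJKMV}. Our contribution here is the treatment of the case of equality. The sequences of tuples which define $\lambda$ and $\rho$ resemble the retrograde paths which Williams \cite{Wi} finds in the quiver of a given triangulation. The order in which we perform flips is modelled on the alternating lexicographic order on simplices in \cite{Ra}.

The passage from $A_{n+1}^d$ to the cluster category of $A_n^d$ is studied by Gorsky and Williams \cite{GW}. Our count of the summands of a cluster tilting object is in the spirit of the index arguments of J{\o}rgensen \cite{Jo} and Reid \cite{Re}.

\subsection{Outline}
Section~\ref{sec.cyclic} contains the convex geometry. In Section~\ref{sec.algebra} we describe the summands of $M$ and show that triangulations give tilting modules. In Section~\ref{sec.local} we construct flips and complete the proof of Theorem~\ref{thm.intro}. Section~\ref{sec.cluster} is needed only for Theorem~\ref{thm.intro2}. In each section the statements come first, and the proofs follow in subsections.

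\section{Cyclic polytopes}\label{sec.cyclic}

Fix $n,d\ge1$, and put $m=n+2d$ and $N=\binom{n+d-1}{d}$. The cyclic polytope $C(m,2d)$ is the convex hull of the points $p_t=(t,t^2,\dots,t^{2d})$ for $t\in[1,m]=\{1,\dots,m\}$. We identify a simplex spanned by some of these points with the corresponding subset of $[1,m]$. A \emph{triangulation} is a set $S$ of such $2d$-simplices which cover $C(m,2d)$ and meet pairwise in common faces. A \emph{face} of $S$ is a subset of an element of $S$.

The word \emph{tuple} will mean an increasing sequence $A=(a_0,\dots,a_d)$ in $[1,m]$, that is, a $d$-simplex. Entries are always denoted by the corresponding lower case letter. Sequences of equal length are compared entrywise, and $A\pm1$ is obtained by adding $\pm1$ to every entry. A sequence is \emph{separated} if each entry exceeds the preceding one by at least $2$. We write $\II$ for the set of separated tuples, and $e(S)$ for the set of separated tuples which are faces of $S$.

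Following \cite{OT}, we write $A\wr B$ if
\[ a_0<b_0<a_1<b_1<\dots<a_d<b_d. \]
We say that $A$ and $B$ \emph{cross} if $A\wr B$ or $B\wr A$. A set of tuples is \emph{non-intertwining} if no two of its elements cross. Note that a tuple crosses nothing if it is not separated, or if it contains both $1$ and $m$.

\begin{lemma}\label{lem.internal}
A tuple is internal if and only if it is separated and does not contain both $1$ and $m$.
\end{lemma}

\begin{proposition}\label{prop.determines}
For any triangulation $S$, the set $e(S)$ is non-intertwining and determines $S$.
\end{proposition}

The next statement will give us both the coresolutions and the flips.

\begin{proposition}\label{prop.missing}
Let $B$ be a tuple which is not a face of the triangulation $S$, and let $b\in B$. Then $A\cup(B\setminus\{b\})\in S$ for some tuple $A$ which crosses $B$.
\end{proposition}

In particular, a tuple which is not internal is a face of every triangulation.

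\begin{example}
Let $d=1$. A diagonal $B$ which is not in $S$ leaves each of its endpoints through the interior of a triangle of $S$. The opposite side of that triangle is the diagonal $A$ of the proposition.
\end{example}

\subsection{Proofs for Section~\ref{sec.cyclic}}
Everything follows from the classical description of the affine dependencies on the moment curve (see \cite{Br}).

\begin{lemma}\label{lem.radon}
\begin{enumerate}
\item Any $2d+1$ of the points $p_t$ are affinely independent.
\item Suppose that a point has two different expressions as a convex combination of the $p_t$, one supported in $F\subseteq[1,m]$ and the other in $G\subseteq[1,m]$. Then some tuple in $F$ crosses some tuple in $G$.
\item The relative interiors of two crossing tuples meet.
\end{enumerate}
\end{lemma}

\begin{proof}
An affine dependency is a non-zero vector $(c_t)$ such that $\sum_t c_tf(t)=0$ for all polynomials $f$ of degree at most $2d$. Its non-zero entries change sign at least $2d+1$ times. Otherwise we could choose $f$ with one simple root at each change of sign, so that the terms $c_tf(t)$ with $c_t\ne0$ were all positive. Hence there are $2d+2$ entries of alternating sign. This gives (1). For (2), apply it to the difference of the two expressions. For (3), apply it to an affine dependency among the $2d+2$ vertices of the two tuples.
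\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.internal}]
Suppose that $A$ contains $\{i,i+1\}$ or $\{1,m\}$. Multiply $(t-i)(t-i-1)$ or $(t-1)(m-t)$, respectively, by $(t-a)^2$ for each of the other $d-1$ entries $a$ of $A$. The result has degree $2d$, is non-negative on $[1,m]$, and vanishes on $A$. So it defines a supporting hyperplane containing $A$.

Any other tuple $A$ crosses $A+1$ or $A-1$. By Lemma~\ref{lem.radon}, it then contains a strictly positive convex combination of $2d+2$ vertices, and such a point is interior.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.determines}]
By Lemma~\ref{lem.radon}(3), two faces of $S$ cannot cross. Suppose that $e(S)=e(S')$, and let $\sigma\in S$. The barycentre of $\sigma$ lies in some $\sigma'\in S'$. If $\sigma'\neq\sigma$, then Lemma~\ref{lem.radon}(2) gives an element of $e(S)$ which crosses an element of $e(S')=e(S)$. This is impossible, so $S\subseteq S'$, and by symmetry $S=S'$.
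\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.missing}]
Let $x$ be the barycentre of $B\setminus\{b\}$, and put $x_\varepsilon=(1-\varepsilon)x+\varepsilon p_b$. Some $\sigma\in S$ contains $x_\varepsilon$ for arbitrarily small $\varepsilon>0$, and therefore contains $x$. The set $B\setminus\{b\}$ is too small to contain a tuple, so by Lemma~\ref{lem.radon}(2) the point $x$ has only one expression as a convex combination. Hence $B\setminus\{b\}\subseteq\sigma$. Since $B$ is not a face, $b\notin\sigma$.

Thus some $x_\varepsilon$ has two different expressions, supported in $\sigma$ and in $B$. By Lemma~\ref{lem.radon}(2), some tuple $A\subseteq\sigma$ crosses $B$. The set $A\cup(B\setminus\{b\})$ has $2d+1$ elements, so it is all of $\sigma$.
\end{proof}

\section{Higher Auslander algebras and their tilting modules}\label{sec.algebra}

We work with finite dimensional algebras and modules over a field $\kk$. A module $M$ is \emph{$d$-cluster tilting} if $\add M$ is both the left and the right orthogonal of $M$ with respect to $\Ext^1,\dots,\Ext^{d-1}$. If $Q_\bullet$ is a minimal projective resolution of a module $U$, and $\nu$ is the Nakayama functor, then $\tau_dU$ is the kernel of $\nu Q_d\to\nu Q_{d-1}$.

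\begin{theorem}[Iyama {\cite[Theorems~1.6 and~1.18]{Iy}}]\label{thm.iyama}
There is a sequence of algebras $A_n^1,A_n^2,\dots$, beginning with the path algebra of linearly oriented $A_n$, with the following properties. The algebra $A_n^d$ has global dimension at most $d$ and a unique basic $d$-cluster tilting module $M$, and $A_n^{d+1}=\End(M)$. Moreover $\add M=\add\{\tau_d^iI\mid i\ge0,\ I\text{ injective}\}$.
\end{theorem}

We shall use an explicit model for these algebras.

\begin{construction}
Let $\JJ$ be the set of separated sequences $J=(j_1,\dots,j_d)$ in $[2,m-1]$. It has $N$ elements. For separated sequences $U,V$ of equal length, write $U\rightsquigarrow V$ if $U\le V$ and $v_i+2\le u_{i+1}$ whenever both entries exist. In the $\kk$-linear incidence category of the poset $\JJ$, the pairs $J\le J'$ for which $J\rightsquigarrow J'$ fails span an ideal. Let $\PP^d$ be the quotient by this ideal. Let $\Lambda$ be the basic algebra with $\PP^d$ as its category of indecomposable projectives, so that $\Lambda$-modules are contravariant functors on $\PP^d$.

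For any tuple $A$, put
\[ \bx(A)=\{J\in\JJ\mid a_0<j_1<a_1<\dots<j_d<a_d\}. \]
This set is empty unless $A$ is separated. In that case it is the interval from $A^-=(a_0+1,\dots,a_{d-1}+1)$ to $A^+=(a_1-1,\dots,a_d-1)$. Any two elements $J\le J'$ of $\bx(A)$ satisfy $J\rightsquigarrow J'$. So there is a $\Lambda$-module $M_A$ which has value $\kk$ on $\bx(A)$ and $0$ elsewhere, with identity maps inside the box. For $X\subseteq\II$ we put $M_X=\bigoplus_{A\in X}M_A$.
\end{construction}

The following collects what we need from \cite[Section~3]{OT}.

\begin{theorem}\label{thm.modules}
Let $A,B\in\II$.
\begin{enumerate}
\item $M_A$ is projective if and only if $a_0=1$, and injective if and only if $a_d=m$.
\item If $A\wr B$, there is an exact sequence
\[ 0\to M_A\to E_d\to\dots\to E_1\to M_B\to0, \]
where $E_r$ is the sum of the $M_C$ over all tuples $C$ such that $c_i=a_i$ for $r$ values of $i$ and $c_i=b_i$ for the others.
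\item For $i>0$, we have $\Ext^i_\Lambda(M_B,M_A)\ne0$ if and only if $i=d$ and $A\wr B$.
\item We have $\Lambda\cong A_n^d$ and $M\cong M_{\II}$. The modules $M_A$ with $A\in\II$ are indecomposable and pairwise non-isomorphic.
\end{enumerate}
\end{theorem}

A \emph{$T$-coresolution} of a module $U$ is a finite exact sequence $0\to U\to T^0\to\dots\to T^r\to0$ with all $T^i\in\add T$. Since $\Lambda$ has finite global dimension, a module $T$ is \emph{tilting} if $\Ext^{i}_\Lambda(T,T)=0$ for all $i>0$ and $\Lambda$ has a $T$-coresolution.

\begin{theorem}\label{thm.tilting}
Let $S$ be a triangulation of $C(m,2d)$, and let $T=M_{e(S)}$. Then every indecomposable projective module has a $T$-coresolution, and $T$ is tilting.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm.modules}}
We begin with morphisms. For tuples $A\le B$, the intersection of $\bx(A)$ and $\bx(B)$ is given by the inequalities $b_{i-1}<j_i<a_i$. It is closed upwards in $\bx(A)$ and downwards in $\bx(B)$, so the identity on it defines a morphism $f_{AB}\colon M_A\to M_B$. For $A\le B\le C$ we have $\bx(A)\cap\bx(C)\subseteq\bx(B)$, and so $f_{BC}f_{AB}=f_{AC}$.

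For $A\in\II$, the module $M_A$ has simple top at $A^+$ and simple socle at $A^-$. So for $A,B\in\II$, a non-zero morphism $M_A\to M_B$ is unique up to a scalar, and can exist only if $A^+\in\bx(B)$ and $B^-\in\bx(A)$. These conditions say that $A^-\le B^-\le A^+\le B^+$, that is, $A\rightsquigarrow B$. When they hold, $f_{AB}\neq0$. Thus
\begin{equation}\label{eq.hom}
\Hom_\Lambda(M_A,M_B)=\begin{cases}\kk f_{AB}\neq0&\text{if }A\rightsquigarrow B,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular the $M_A$ with $A\in\II$ are indecomposable and pairwise non-isomorphic.

\begin{proof}[Proof of (1)]
The indecomposable projective and injective modules at $J$ are supported on $\{J'\mid J'\rightsquigarrow J\}$ and $\{J'\mid J\rightsquigarrow J'\}$, with identity maps. They are therefore $P_J=M_{(1,J+1)}$ and $I_J=M_{(J-1,m)}$.
\end{proof}

\begin{proof}[Proof of (2)]
The modules $M_C$ with $c_i\in\{a_i,b_i\}$ and the maps $f$ between them form a commutative cube. We take its total complex, and evaluate it at $J\in\JJ$. Put $j_0=0$ and $j_{d+1}=m+1$, and let $V_i(t)$ be $\kk$ if $j_i<t<j_{i+1}$ and $0$ otherwise. Then $M_C(J)=\bigotimes_{i=0}^dV_i(c_i)$. So we obtain the tensor product of the two-term complexes $V_i(a_i)\to V_i(b_i)$, in which the map is the identity when both terms are $\kk$. One of the $d+1$ disjoint intervals $[a_i,b_i]$ contains none of the $d$ entries of $J$. The corresponding factor is acyclic, and hence so is the product.
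\end{proof}

\begin{proof}[Proof of (3)]
If $b_0=1$, then $M_B$ is projective and $A\wr B$ is impossible. Assume $b_0>1$, and apply (2) to $(1,b_0+1,\dots,b_{d-1}+1)\wr B$. A tuple containing both $b_i$ and $b_i+1$ gives the zero module. What remains is a minimal projective resolution
\begin{equation}\label{eq.res}
0\to P_{J_d}\to\dots\to P_{J_0}\to M_B\to0,
\end{equation}
where $J_r=(b_0,\dots,b_{r-1},b_{r+1}-1,\dots,b_d-1)$. Hence the Ext groups are the cohomology of $M_A(J_0)\to\dots\to M_A(J_d)$. The terms of this complex are $\kk$ or $0$, and the map between two adjacent non-zero terms is invertible.

Suppose that $J_r\in\bx(A)$ and $r>0$. Then $J_{r-1}\in\bx(A)$ if and only if $b_r\le a_r$. If $r<d$, then $J_{r+1}\in\bx(A)$ if and only if $a_r<b_r$. So for $0<r<d$ a non-zero term always has a non-zero neighbour, and there is no cohomology. In degree $d$ there is cohomology if and only if $J_d\in\bx(A)$ and $a_d<b_d$, which says that $A\wr B$.
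\end{proof}

\begin{proof}[Proof of (4)]
Let $b_0>1$. By \eqref{eq.res}, the module $\tau_dM_B$ is the kernel of a non-zero map
\[ I_{J_d}=M_{(b_0-1,\dots,b_{d-1}-1,m)}\longrightarrow M_{(b_0-1,\dots,b_{d-2}-1,b_d-2,m)}=I_{J_{d-1}}. \]
By \eqref{eq.hom}, this kernel is the part of the first box on which $j_d<b_d-1$. Thus $\tau_dM_B=M_{B-1}$. Since $\tau_d$ kills projectives, the non-zero modules $\tau_d^iI_J$ are exactly the $M_A$ with $A\in\II$.

Now use induction on $d$. For $d=1$ we have $\Lambda\cong A_n^1$ by construction. If $\Lambda\cong A_n^d$, then $M\cong M_{\II}$ by Theorem~\ref{thm.iyama}. By \eqref{eq.hom} and the rule for composing the maps $f$, the assignment $M_A\mapsto A+1$ identifies the category of indecomposable summands of $M$ with $\PP^{d+1}$. So $\PP^{d+1}$ is the category of indecomposable projectives of $A_n^{d+1}$, as required.
\end{proof}

\subsection{Coresolving the projectives -- proof of Theorem~\ref{thm.tilting}}
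By Proposition~\ref{prop.determines} and Theorem~\ref{thm.modules}(3), we have $\Ext_\Lambda^{>0}(T,T)=0$. Let $\RR$ be the class of modules which have a $T$-coresolution. It is closed under finite direct sums.

We recall the standard reason why $\RR$ is also closed under kernels of epimorphisms. Dimension shifting gives $\Ext_\Lambda^{>0}(\RR,T)=0$. Hence an epimorphism $U\to V$ in $\RR$ extends to a map $T_U^\bullet\to T_V^\bullet$ of coresolutions. The shifted mapping cone, with terms $T_U^i\oplus T_V^{i-1}$, is a $T$-coresolution of the kernel.

We show that $M_A\in\RR$ for all tuples $A$ with $a_0=1$, by downward induction on $A$. If $A$ is a face of $S$, then $M_A\in\add T$. Otherwise Proposition~\ref{prop.missing} gives a simplex
\[ \sigma=B\cup\{a_1,\dots,a_d\}\in S \]
such that $B$ crosses $A$. As $a_0=1$, we have $A\wr B$. Consider a tuple $C\ne A$ with $c_i\in\{a_i,b_i\}$ for all $i$. If $c_0=b_0$, then $C\subseteq\sigma$, so $M_C\in\add T$. If $c_0=1$, then $M_C\in\RR$ by induction, because $C\geq A$. So in the sequence of Theorem~\ref{thm.modules}(2), all terms after $M_A$ lie in $\RR$. Taking kernels from right to left, we find that $M_A\in\RR$.

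By Theorem~\ref{thm.modules}(1), this covers all indecomposable projectives. Hence $\Lambda\in\RR$, and $T$ is tilting. \qed

\section{Local moves}\label{sec.local}

Any set $Z$ of $2d+2$ vertices is the union of two crossing tuples $A$ and $B$. Its convex hull has exactly two triangulations,
\[ Z_A=\{Z\setminus\{b\}\mid b\in B\}\qquad\text{and}\qquad Z_B=\{Z\setminus\{a\}\mid a\in A\}, \]
and they agree on the boundary (see \cite[Section~2.4]{DRS}). If a triangulation $S$ contains $Z_A$, then replacing $Z_A$ by $Z_B$ gives another triangulation, called a \emph{bistellar flip} of $S$. On the algebraic side, two basic tilting modules in $\add M$ are related by a \emph{mutation} if they differ in exactly one indecomposable summand.

\begin{proposition}\label{prop.flip}
Let $S$ be a triangulation of $C(m,2d)$. The sets $e(S')$, for $S'$ a bistellar flip of $S$, are exactly the non-intertwining subsets of $\II$ obtained from $e(S)$ by replacing one element with a new one.
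\end{proposition}

The next result is the main step of the proof. It concerns only the intertwining relation.

\begin{theorem}\label{thm.descent}
Let $X\subseteq\II$ be non-intertwining.
\begin{enumerate}
\item We have $|X|\le N$.
\item Suppose that $|X|=N$ and that some element of $X$ does not contain $1$. Then there are $B\in X$ and $A\in\II$ with $a_0=1<b_0$ such that $A$ crosses $B$ and no other element of $X$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm.tilting}, these give the correspondence.

\begin{theorem}\label{thm.main}
For $X\subseteq\II$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X=e(S)$ for a triangulation $S$ of $C(m,2d)$;
\item[(b)] $M_X$ is a tilting module;
\item[(c)] $X$ is non-intertwining and has $N$ elements.
\end{enumerate}
The map $S\mapsto M_{e(S)}$ is a bijection from triangulations to isomorphism classes of basic tilting modules in $\add M$. Two triangulations differ by a bistellar flip if and only if their images differ by a mutation.
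\end{theorem}

This contains Theorem~\ref{thm.intro}. Indeed, by Lemma~\ref{lem.internal} and Theorem~\ref{thm.modules}, the map $A\mapsto M_A$ matches the internal tuples with the indecomposable summands of $M$ which are not projective-injective, and the other elements of $\II$ belong to every $e(S)$.

We also obtain the exchange sequences. In a flip with $A\wr B$, every tuple in $A\cup B$ other than $A$ and $B$ is a face of both triangulations. So the middle terms of the sequence in Theorem~\ref{thm.modules}(2) are sums of summands common to the two tilting modules.

The proof also yields the even-dimensional case of a theorem of Rambau \cite{Ra}.

\begin{corollary}\label{cor.connected}
Any two triangulations of $C(m,2d)$ are connected by bistellar flips.
\end{corollary}

\subsection{Proof of Proposition~\ref{prop.flip}}
Every tuple in $Z$ except $B$ is a face of $Z_A$, and every tuple in $Z$ except $A$ is a face of $Z_B$. No triangulation has both $A$ and $B$ as faces. So the flip from $Z_A$ to $Z_B$ changes $e(S)$ by replacing $A$ with $B$.

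Conversely, suppose that replacing $A\in e(S)$ with $B\in\II\setminus e(S)$ gives a non-intertwining set. Then $B$ is not a face of $S$, and $A$ is the only face which can cross it. Applying Proposition~\ref{prop.missing} to each $b\in B$, we see that $A$ does cross $B$, and that $S$ contains $Z_A$ for $Z=A\cup B$. So the required flip exists. \qed

\subsection{Two injections -- proof of Theorem~\ref{thm.descent}}
In a triangulation, each element $B$ of $e(S)$ extends to a simplex $b_0<j_1<b_1<\dots<j_d<b_d$ (see \cite[Section~2]{OT}). We shall not use this, but it explains the idea, which is to guess $J$ from $X$ alone in two different ways.

Let $\overline X$ consist of $X$ and all tuples which are not separated. This set is still non-intertwining. For $B\in X$, $J\in\bx(B)$ and $0\le i\le d$, consider the tuples
\[ L_i(B,J)=(b_0,\dots,b_i,j_{i+1},\dots,j_d),\qquad R_i(B,J)=(j_1,\dots,j_i,b_i,\dots,b_d). \]
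Thus $L_d(B,J)=R_0(B,J)=B$. We define two elements $\lambda(B)=J$ and $\rho(B)=K$ of $\bx(B)$, one entry at a time.
\begin{itemize}
\item For $i=d,\dots,1$, let $j_i$ be the largest integer with $b_{i-1}<j_i<b_i$ such that $L_{i-1}(B,J)\in\overline X$.
\item For $i=1,\dots,d$, let $k_i$ be the smallest integer with $b_{i-1}<k_i<b_i$ such that $R_i(B,K)\in\overline X$.
\end{itemize}
These integers exist, since $j_i=b_{i-1}+1$ and $k_i=b_i-1$ give tuples which are not separated. By construction,
\begin{equation}\label{eq.LR}
L_i(B,\lambda(B))\in\overline X\quad\text{and}\quad R_i(B,\rho(B))\in\overline X\qquad\text{for }0\le i\le d.
\end{equation}

\begin{lemma}\label{lem.two}
The maps $\lambda,\rho\colon X\to\JJ$ are injective, and $\lambda(B)\le\rho(B)$ for all $B\in X$. If $|X|=N$, then $\lambda=\rho$.
\end{lemma}

\begin{proof}
Suppose that $\lambda(B)=\lambda(C)=J$ with $B\ne C$. Let $i$ be the first index at which $B$ and $C$ differ, say $b_i<c_i$. If $i=0$, then $L_0(B,J)\wr C$, contradicting \eqref{eq.LR}. If $i>0$, then $j_i<b_i<c_i$ and
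\[ (c_0,\dots,c_{i-1},b_i,j_{i+1},\dots,j_d)=L_i(B,J)\in\overline X, \]
contradicting the maximality of $j_i$ in the definition of $\lambda(C)$. So $\lambda$ is injective. The reflection $t\mapsto m+1-t$ interchanges the two constructions, so $\rho$ is injective too.

Let $J=\lambda(B)$ and $K=\rho(B)$. If $k_i<j_i$ for some $i$, then
\[ b_0<k_1<\dots<b_{i-1}<k_i<j_i<b_i<\dots<j_d<b_d. \]
This says that $L_{i-1}(B,J)\wr R_i(B,K)$, contradicting \eqref{eq.LR}. So $J\le K$.

If $|X|=N$, then both maps are bijections onto $\JJ$. Hence the non-negative vectors $\rho(B)-\lambda(B)$ sum to zero, and so they all vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.descent}]
Part (1) follows from the injectivity of $\lambda$. For (2), attach to each $B\in X$ the word
\[ (b_0,-j_1,b_1,\dots,-j_d,b_d),\qquad\text{where }J=\lambda(B)=\rho(B). \]
Among the $B\in X$ with $b_0>1$, choose the one whose word is lexicographically least, and put $A=(1,j_1,\dots,j_d)$. Then $A\wr B$.

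Suppose that $A$ crosses another element $C$ of $X$. Then $c_0>1$ and $J\in\bx(C)$. Put $K=\lambda(C)=\rho(C)$. At the first place where the words of $B$ and $C$ differ, we have either $b_i<c_i$ or $k_i<j_i$. Since the earlier letters agree and $J\in\bx(C)$, these two cases give, respectively,
\begin{gather*}
b_0<k_1<b_1<\dots<k_i<b_i<c_i<j_{i+1}<c_{i+1}<\dots<j_d<c_d,\\
b_0<k_1<b_1<\dots<b_{i-1}<k_i<j_i<c_i<\dots<j_d<c_d.
\end{gather*}
That is, $L_i(B,J)\wr R_i(C,K)$ or $L_{i-1}(B,J)\wr R_i(C,K)$. Both contradict \eqref{eq.LR}.
\end{proof}

\begin{example}
Let $d=2$, $m=7$ and $X=\{137,147,157,246,247,257\}$. Both $\lambda$ and $\rho$ send these tuples to $24,25,26,35,36,46$, in this order. The proof selects $B=257$ and $A=146$. Exchanging them and repeating the procedure, we replace $247$ by $136$, and then $246$ by $135$.
\end{example}

\subsection{Proof of Theorem~\ref{thm.main} and Corollary~\ref{cor.connected}}
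The implication (a)$\Rightarrow$(b) is Theorem~\ref{thm.tilting}.

A basic tilting module has as many indecomposable summands as the algebra has simple modules \cite{Mi,Ha}. Here that number is $|\JJ|=N$. Together with Theorem~\ref{thm.modules}(3), this gives (b)$\Rightarrow$(c).

We prove (c)$\Rightarrow$(a) by induction on the number $r$ of elements of $X$ which do not contain $1$. Let $S_0$ be the triangulation obtained by joining the vertex $1$ to the facets of $C(m,2d)$ which do not contain it. (The facets are simplices by Lemma~\ref{lem.radon}(1).) Every simplex of $S_0$ contains $1$. So Proposition~\ref{prop.missing}, with $b=1$, shows that every tuple containing $1$ is a face of $S_0$. If $r=0$, we therefore have $X\subseteq e(S_0)$, and equality holds by Theorem~\ref{thm.descent}(1).

If $r>0$, take $A$ and $B$ from Theorem~\ref{thm.descent}(2). The set $(X\setminus\{B\})\cup\{A\}$ satisfies (c), so by induction it equals $e(S')$ for a triangulation $S'$. By Proposition~\ref{prop.flip}, we have $X=e(S)$ for a bistellar flip $S$ of $S'$.

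This proves the equivalence. The bijection now follows from Proposition~\ref{prop.determines} and Theorem~\ref{thm.modules}(4), and the statement about mutations from Propositions~\ref{prop.determines} and~\ref{prop.flip}. The induction also shows that every triangulation is obtained from $S_0$ by flips, which is Corollary~\ref{cor.connected}. \qed

\section{The \texorpdfstring{$(d+2)$}{(d+2)}-angulated cluster category of type \texorpdfstring{$A$}{A}}\label{sec.cluster}

We recall the definitions of \cite[Section~5]{OT}, still with $\Lambda=A_n^d$ and $m=n+2d$. Let $\mathbb S$ be the Serre functor of $\DD=D^b(\modu\Lambda)$, that is, the derived Nakayama functor, and put $\Phi=\mathbb S[-2d]$. Let $\CC$ be the triangulated hull of the orbit category $\DD/\Phi$ (see \cite{Ke,Am}). We use only that it comes with a triangle functor $\pi\colon\DD\to\CC$ such that $\pi\Phi\cong\pi$ and, naturally in $U$ and $V$,
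\[ \Hom_\CC(\pi U,\pi V)=\bigoplus_{s\in\mathbb Z}\Hom_\DD(U,\Phi^sV). \]
The cluster category $\OO=\OO_{A_n^d}$ is the full subcategory of $\CC$ formed by the finite direct sums of the objects $\pi M_A[id]$ with $A\in\II$ and $i\in\mathbb Z$. Its $(d+2)$-angles are the sequences obtained by splicing $d$ triangles of $\CC$.

An object $T\in\OO$ is \emph{cluster tilting} if $\Hom_\CC(T,T[d])=0$ and every $W\in\OO$ begins a $(d+2)$-angle $W\to T^0\to\dots\to T^d\to W[d]$ with all $T^i\in\add T$. The second condition asks for triangles
\begin{equation}\label{eq.angle}
W_i\to T^i\to W_{i+1}\to W_i[1]\quad(0\le i<d),\qquad W_0=W,\quad W_d=T^d.
\end{equation}
As before, a \emph{mutation} replaces exactly one indecomposable summand.

In this section tuples are taken from $[1,m+1]$. By Lemma~\ref{lem.internal}, the internal tuples of $C(m+1,2d)$ are the elements $A$ of $\II$ and the tuples $(J,m+1)$ with $J\in\JJ$. We put
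\[ O_A=\pi M_A\qquad\text{and}\qquad O_{(J,m+1)}=\pi P_J[d]. \]

\begin{theorem}\label{thm.cluster}
The map $A\mapsto O_A$ is a bijection from the internal tuples of $C(m+1,2d)$ to the isomorphism classes of indecomposable objects of $\OO$. An object $\bigoplus_{A\in Y}O_A$ is cluster tilting if and only if $Y$ is the set of internal $d$-faces of a triangulation of $C(m+1,2d)$. This triangulation is unique, and bistellar flips correspond to mutations.
\end{theorem}

\subsection{The indecomposable objects}
We now read $A-1$ modulo $m+1$, reordering the entries if necessary. This rotation preserves internal tuples and crossings. Let $H=\Hom_\CC(\pi\Lambda,-)\colon\CC\to\operatorname{Mod}\Lambda$, so that $(HW)(J)=\Hom_\CC(\pi P_J,W)$.

\begin{lemma}\label{lem.cluster}
Let $A$ and $B$ be internal tuples of $C(m+1,2d)$.
\begin{enumerate}
\item $O_B[d]\cong O_{B-1}$.
\item $HO_B$ is $M_B$ if $m+1\notin B$, and $0$ otherwise. If $d\nmid i$, then $H(O_B[i])=0$.
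\item The $O_B$ are pairwise non-isomorphic and have endomorphism ring $\kk$, and every object of $\OO$ is a direct sum of them.
\item $\Hom_\CC(O_A,O_B[d])\ne0$ if and only if $A$ and $B$ cross.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\in\II$ with $b_0>1$. By \eqref{eq.hom} and Theorem~\ref{thm.modules}(3), we have $\Ext^i_\Lambda(M_B,\Lambda)=0$ for $0\le i<d$. So $\mathbb SM_B=(\tau_dM_B)[d]=M_{B-1}[d]$. Thus
\[ \Phi M_B=M_{B-1}[-d]\quad(b_0>1),\qquad\Phi P_J=I_J[-2d]. \]
These formulas give (1) when $1\notin B$. When $1\in B$, it holds by definition.

They also show that $\Phi$ permutes the objects $M_B[id]$ and strictly decreases $i$. In the orbit of $M_B$ only $M_B$ has $i=0$, while the orbit of $P_J[d]$ jumps from $i=1$ to $i=-1$. Since $H\pi U$ is the sum of the degree zero cohomology of the objects $\Phi^sU$, we obtain (2).

By (1), each $\pi M_A[id]$ is some $O_B$, and each $O_B$ is a shift of some $\pi P_J$. By (2), the endomorphism ring of $\pi P_J$ is $P_J(J)=\kk$. If $O_A\cong O_B$, we may rotate so that $m+1\notin A$, and applying $H$ gives $A=B$. This proves (3).

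For (4), rotate so that $A=(J,m+1)$. The space in question is then $(HO_B)(J)$. It is non-zero if and only if $m+1\notin B$ and $J\in\bx(B)$, that is, if and only if $B$ crosses $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.cluster}}
We apply the results of the previous sections with $n+1$ in place of $n$, and mark the corresponding objects with a prime. There are $N'$ separated tuples in $[1,m+1]$ which contain $1$, and $N$ of these do not contain $m+1$. So $N'-N$ elements of $\II'$ are not internal, and they cross nothing. By Theorems~\ref{thm.descent}(1) and~\ref{thm.main}, a non-intertwining set $Y$ of internal tuples therefore has at most $N$ elements, with equality if and only if it is the set of internal $d$-faces of a triangulation.

Put $T=\bigoplus_{A\in Y}O_A$. By Lemma~\ref{lem.cluster} and Propositions~\ref{prop.determines} and~\ref{prop.flip}, it remains to show, for $Y$ non-intertwining, that $T$ is cluster tilting if and only if $|Y|=N$.

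\begin{proof}[Proof of sufficiency]
Let $|Y|=N$. It is enough to construct \eqref{eq.angle} for $W=O_B$. Rotating both $Y$ and $B$, we may assume that $b_0=1$.

The algebra $\Lambda$ is the quotient of $\Lambda'=A_{n+1}^d$ by the idempotents at the $J\in\JJ'$ with $j_d=m$. The functor $-\otimes_{\Lambda'}\Lambda$ kills the corresponding projectives and sends every other $P'_J$ to $P_J$. Applying it to \eqref{eq.res}, we see that the triangle functor
\[ \pi(-\otimes^{\mathbf L}_{\Lambda'}\Lambda)\colon D^b(\modu\Lambda')\to\CC \]
sends $M'_A$ to $O_A$ if $A$ is internal, and to $0$ otherwise. In particular it sends the tilting module $T'$ of the triangulation given by $Y$ to $T$.

By Theorem~\ref{thm.tilting}, the projective module $M'_B$ has a $T'$-coresolution $0\to M'_B\to U^0\to\dots\to U^r\to0$. If $r>d$, then dimension shifting gives
\[ \Ext^1_{\Lambda'}(U^r,\ker(U^{r-1}\to U^r))\cong\Ext^r_{\Lambda'}(U^r,M'_B)=0, \]
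so the last map splits and the coresolution can be shortened. Allowing zero terms, we may thus take $r=d$. The images in $\CC$ of its $d$ short exact sequences are the triangles \eqref{eq.angle}.
\end{proof}

\begin{proof}[Proof of necessity]
Let $T$ be cluster tilting, and let $J\in\JJ$ be such that $(J,m+1)\notin Y$. Take the triangles \eqref{eq.angle} for $W=\pi P_J$, and call the first map $u\colon W\to T^0$.

We claim that $u\ne0$. Otherwise the identity of $W$ lifts to $W_1[-1]$. By Lemma~\ref{lem.cluster}(2) we have $\Hom_\CC(W,T^i[-i])=0$ for $0<i<d$, so it lifts further to $W_2[-2],\dots,W_d[-d]$. Then $W[d]=O_{(J,m+1)}$ is a summand of $T^d$, contrary to the choice of $J$.

For $0\le i<d$, the object $W_i[1]$ is an iterated extension of $T^{i-1}[1],\dots,T^0[i]$ and $W[i+1]$. For $0<i<d$, the object $W_{i+1}[-1]$ is an iterated extension of $T^{i+1}[-1],\dots,T^d[i-d]$. By Lemma~\ref{lem.cluster}(2), the functor $H$ vanishes on all these objects. So applying $H$ to \eqref{eq.angle} gives an exact sequence
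\[ P_J\xrightarrow{Hu}HT^0\to HT^1\to\dots\to HT^d\to0. \]
Let $v_J$ be the dimension vector of the image of $Hu$. The sequence shows that $v_J$ lies in the span of the dimension vectors of the $M_A$ with $A\in Y\cap\II$. The image is a non-zero quotient of $P_J$, so $v_J$ is non-zero at $J$ and is supported on $\{J'\mid J'\le J\}$. Hence the vectors $v_J$ are linearly independent. There are $N-|Y\setminus\II|$ of them, so $|Y\cap\II|\ge N-|Y\setminus\II|$. Therefore $|Y|=N$.
\end{proof}

\end{document}
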